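\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On the marginal cost in the random travelling salesman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Beardwood--Halton--Hammersley theorem describes the length of a shortest tour through $n$ independent random points in $\R^d$. We show that this asymptotic formula can be differentiated: in every dimension $d\ge2$, the expected cost of one additional point is asymptotic to the derivative of the leading term. For uniform points we obtain a polynomial rate. The proof needs no stabilization property. It rests on a local estimate for Poisson samples which is uniform in the configuration outside a window. As an application, the limit laws of the tour length for fixed and for Poisson sample sizes are shown to differ by an explicit Gaussian component. The same results hold for Steiner minimal trees.
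\end{abstract}
\maketitle

\section{Introduction}
For a finite set $A\subset\R^d$, $d\ge2$, let $L(A)$ be the length of a shortest closed curve through $A$. Let $L_n$ denote this length for the first $n$ terms of a sequence of independent points with common law $\mu$, and let $f$ be the density of the absolutely continuous part of $\mu$. Beardwood, Halton and Hammersley \cite{BHH} proved that, if $\mu$ has bounded support, then
\begin{equation}\label{bhh}
\frac{L_n}{n^{1-1/d}}\longrightarrow\beta\int f^{1-1/d}\,dx
\end{equation}
almost surely and in the mean, with a constant $\beta=\beta(d)>0$. Steele \cite{Steele81} extended this to a general class of subadditive functionals, and Rhee \cite{Rhee93} found a tail condition under which the support may be unbounded; see also the monographs \cite{Steele97,Yukich}. Formal differentiation of \eqref{bhh} predicts for the marginal cost of a point that
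\begin{equation}\label{main}
n^{1/d}\,\big(\E L_{n+1}-\E L_n\big)\longrightarrow\frac{d-1}{d}\,\beta\int f^{1-1/d}\,dx .
\end{equation}

The known refinements of \eqref{bhh} are far from giving \eqref{main}. For uniform points in a cube, the error in the mean is $O(n^{1-2/d})$ (Alexander \cite{Alexander}, see also Redmond and Yukich \cite{RY}), and Rhee \cite{Rhee94} showed that this order is attained in the plane. Such estimates determine $\E L_{n+h}-\E L_n$ only when $h$ is much larger than $n^{1-1/d}$. For a single increment they leave the classical add-one bound $O(n^{-1/d})$, cf.\ \cite{KooLee,Yukich}.

Convergence of the mean add-one cost is known for minimal spanning trees (Kesten and Lee \cite{KL}) and, more generally, for stabilizing functionals (Penrose and Yukich \cite{PY}). There it is the step which transfers central limit theorems from Poisson samples to samples of fixed size. Stabilization means that the effect of a new point is determined by the points near it, and no such property is known for optimal tours. In the plane, Su \cite{Su} has recently analysed the fluctuations of the tour length jointly with those of the number of points. To our knowledge, however, \eqref{main} has not been established in any dimension.

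We prove \eqref{main} for all $d\ge2$ and all laws satisfying Rhee's condition. In Section~2 we show that the mean stress tensor of an optimal tour through Poisson points is almost a multiple of the identity, whatever points are placed outside a window. The derivative in question is extracted from a one-sided bound under linear maps, a device also used by Bakhtin and Dow \cite{BD} for shape functions in first passage percolation. In Section~3 we use the stress tensor to move mass from a large shell to a small cube at negligible cost. This identifies the mean add-one cost, again uniformly in the outside configuration. Section~4 contains the main result, Theorem~\ref{Tmain}. The passage to a fixed sample size uses the fact that a sample is hardly changed in law when one of its points is nearly duplicated, in the spirit of Kesten's insertion of patterns into self-avoiding walks \cite{Kesten}. Section~5 treats de-Poissonization and Steiner minimal trees.

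\section{Length and directions of optimal tours}
All cubes have edges parallel to the axes, and $Q_r=(-r/2,r/2)^d$. The letter $C$ stands for positive constants depending only on $d$, and $|\cdot|$ for the Euclidean norm or the operator norm. An optimal tour $T$ of $A$ is an oriented closed polygon with vertex set $A$ and length $L(A)$; we choose it measurably. Its unit tangent is denoted by $\tau$, and lengths are counted with multiplicity. We put $L(\emptyset)=0$ and
$$D_xL(A)=L(A\cup\{x\})-L(A).$$
For nonempty $A$ and $A'$, the triangle inequality gives
\begin{equation}\label{addone}
0\le D_xL(A)\le2\dist(x,A),\qquad L(A\cup A')\le L(A)+L(A')+2\dist(A,A').
\end{equation}
We use two further standard facts, see \cite{Steele97,Yukich}. Any $k\ge1$ points in a $j$-dimensional cube of side $s$, $1\le j\le d$, have a tour of length at most $Csk^{1-1/j}$. For a Poisson process $\eta$ of unit intensity,
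\begin{equation}\label{poibhh}
r^{-d}\,\E L(\eta\cap Q_r)\to\beta\qquad(r\to\infty).
\end{equation}
The first three lemmas are variants of classical arguments. We prove them since we need bounds which are uniform in the distant points.

\begin{Lemma}\label{Ledges}
Let $T$ be an optimal tour of $A$, let $U$ be a closed unit cube and $3U$ the concentric closed cube of side $3$. At most $C(1+\#(A\cap3U))$ edges of $T$ meet $U$.
\end{Lemma}

\begin{proof}
An edge of length at most $1$ which meets $U$ starts in $3U$, and each point of $A$ starts one edge. Every longer edge meeting $U$ contains a unit segment $[a,b]\subset3U$, which we orient like $T$. If there are more than $C$ such edges, two of these segments satisfy $|a-a'|<1/2$ and $|b-b'|<1/2$. Replace them by $[a,a']$ and $[b,b']$ and reverse the part of $T$ from $b$ to $a'$. This gives a shorter closed curve through $A$, a contradiction.
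\end{proof}

\begin{Lemma}\label{Lcut}
Let $T$ be an optimal tour of $A$, let $Q$ be an open cube of side $s$, and let $M$ be the number of edges meeting $\partial Q$. Put $e(Q)=Cs(1+M)^{(d-2)/(d-1)}$ with a suitable $C$. Then
\begin{enumerate}
\item[(i)] $L(G(A\cap Q))\le\len G(T\cap Q)+e(Q)$ for every linear map $G$ with $|G|\le2$;
\item[(ii)] $\len(T\cap Q)\le L(A\cap Q)+e(Q)$;
\item[(iii)] if $A\ne\emptyset$, then for every finite $A'\subset Q$,
$$L((A\setminus Q)\cup A')\le L(A)-L(A\cap Q)+L(A')+2e(Q)+2\dist(A,Q).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
If $T$ misses $\partial Q$, then it lies in $Q$ or outside $\overline Q$, and the assertions are trivial or follow from \eqref{addone}. Otherwise intersect each edge with $\overline Q$, and let $S$ be the set of those endpoints of the resulting segments which lie on $\partial Q$. Then $1\le\#S\le2M$. Treating the faces of $Q$ one by one, we get $L(S)\le Cs(1+M)^{(d-2)/(d-1)}$.

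Cutting $T$ at these points produces arcs with ends in $S$, each of which lies, apart from its ends, either inside or outside $Q$. Take any subfamily of the arcs and add an optimal tour of $S$. By doubling some edges of the latter we can make all degrees even. Hence there is a closed curve containing $S$ and the chosen arcs whose additional length is at most $2L(S)$.

Choosing the inner arcs and applying $G$, we obtain (i). Choosing the outer arcs and attaching a tour of $A'$, we obtain
$$L((A\setminus Q)\cup A')\le L(A)-\len(T\cap Q)+L(A')+e(Q).$$
For $A'=A\cap Q$ this is (ii). Together with (i) for the identity map it gives (iii).
\end{proof}

Let now $W$ be an open cube, $\eta$ a Poisson process on $W$ with intensity function at most $2$, and $\xi$ a fixed finite subset of $\R^d\setminus W$. Let $T$ be an optimal tour of $\eta\cup\xi$. An open cube $Q$ of side $s\ge1$ will be called \emph{interior} if the concentric cube of side $s+5$ is contained in $W$. Covering $\partial Q$ by $Cs^{d-1}$ unit cubes, we get $\E M\le Cs^{d-1}$ from Lemma~\ref{Ledges}. By Jensen's inequality,
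\begin{equation}\label{Ee}
\E\,e(Q)\le Cs^{d-1}\qquad\text{for interior }Q.
\end{equation}

\begin{Lemma}\label{Lrate}
Let $\eta$ be a Poisson process of unit intensity on $\R^d$ and $Q$ a cube of side $s\ge1$. If $G$ is linear with $|G|\le2$ and $\det G>0$, then
$$\E L(G(\eta\cap Q))\ge\beta(\det G)^{1/d}s^d-Cs.$$
Moreover, $|\E L(\eta\cap Q)-\beta s^d|\le Cs^{d-1}$.
\end{Lemma}

\begin{proof}
The process $G\eta$ has intensity $1/\det G$. By \eqref{poibhh} and scaling,
$$\E L(G\eta\cap Q_r)\sim\beta(\det G)^{1/d-1}r^d\qquad(r\to\infty).$$
Tile the space by translates of $GQ$. The cube $Q_r$ is covered by a connected family of $(1+o(1))r^d/(s^d\det G)$ tiles, whose tours can be joined at a cost of $Cs$ per tile. Letting $r\to\infty$ gives the first assertion, and hence one half of the second.

For the other half take $W=Q_r$ and $\xi=\emptyset$. Sum Lemma~\ref{Lcut}(i), with $G$ the identity, over $(1-o(1))(r/s)^d$ disjoint interior translates of $Q$. Then use \eqref{Ee} and \eqref{poibhh}.
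\end{proof}

In the rest of this section $\eta$ has unit intensity on $W$, and $\xi$ is arbitrary as above. The \emph{mean stress tensor} of $T$ in $Q$ is the symmetric matrix
$$\Sigma(Q)=\E\int_{T\cap Q}\tau\tau^{\mathsf T},$$
where we integrate with respect to arc length.

\begin{Proposition}\label{Pstress}
For every interior cube $Q$ of side $s$,
$$\Big|\Sigma(Q)-\frac\beta d\,s^d\,I\Big|\le Cs^{d-1/2}.$$
\end{Proposition}

\begin{proof}
Lemma~\ref{Lcut}(ii), \eqref{Ee} and Lemma~\ref{Lrate} give
$$\tr\Sigma(Q)=\E\len(T\cap Q)\le\beta s^d+Cs^{d-1}.$$
Let $v$ be a unit vector, $|t|\le1/2$ and $G=I+tvv^{\mathsf T}$. Then $\det G=1+t$ and $|G\tau|\le1+t\langle v,\tau\rangle^2+t^2/2$. By Lemma~\ref{Lcut}(i), \eqref{Ee} and Lemma~\ref{Lrate},
$$\beta(1+t)^{1/d}s^d-Cs^{d-1}\le\E\len G(T\cap Q)\le(1+t^2/2)\tr\Sigma(Q)+t\langle v,\Sigma(Q)v\rangle.$$
It follows that
$$t\Big(\frac\beta d\,s^d-\langle v,\Sigma(Q)v\rangle\Big)\le C(t^2s^d+s^{d-1}).$$
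Now take $t=\pm s^{-1/2}/2$.
\end{proof}

\begin{Corollary}\label{Ctest}
Let $r\ge64$ and $Q_{2r}\subset W$. Let $P\subset\overline{Q_r}$ be a convex Borel set, and let $\Psi$ be a matrix-valued function on $P$ with $|\Psi|\le1$ and Lipschitz constant at most $1/r$. Then $\E\len(T\cap P)\le Cr^d$ and
$$\Big|\E\int_{T\cap P}\langle\tau,\Psi\tau\rangle-\frac\beta d\int_P\tr\Psi\,dx\Big|\le Cr^{d-1/3}.$$
\end{Corollary}

\begin{proof}
Take a cubical grid of mesh $s=r^{2/3}$. By Fubini's theorem it can be placed so that, almost surely, its hyperplanes carry no length of $T$. All grid cubes meeting $P$ are interior, and each contains an expected length of at most $Cs^d$. This gives the first bound.

Since $P$ is convex, the cubes meeting $\partial P$ have total volume at most $Csr^{d-1}$. On each cube contained in $P$, replace $\Psi$ by its value at the centre and apply Proposition~\ref{Pstress}. The total error is at most $Cr^d(s/r+s^{-1/2})$.
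\end{proof}

\section{Marginal cost in a Poisson sample}
From now on we write
$$\alpha=\frac{d-1}{d}\,\beta,\qquad K_\ell=Q_{\ell/2}\setminus Q_{\ell/4},\qquad\ell_0=2^{14}.$$

\begin{Theorem}\label{Tlocal}
Let $\ell\ge\ell_0$, and let $\eta$ be a Poisson process of unit intensity on $Q_\ell$. For every finite set $\xi\subset\R^d\setminus Q_\ell$ with $\xi\cap Q_{2\ell}\neq\emptyset$,
$$\Big|\frac1{\vol K_\ell}\int_{K_\ell}\E\,D_xL(\eta\cup\xi)\,dx-\alpha\Big|\le C\ell^{-1/6}.$$
\end{Theorem}

The condition on $\xi$ only serves to bound the add-one cost when $\eta$ is empty. The theorem will follow from two lemmas. Put $R=\ell^{1/2}$ and $v=\vol K_\ell$, so that $v\ge R^d$. For $|h|\le R^d/2$ let $\eta^h$ be a Poisson process on $Q_\ell$ with intensity $1+h/v$ on $K_\ell$ and $1$ elsewhere, and set
$$F(h)=\E L(\eta^h\cup\xi).$$

\begin{Lemma}\label{Lsmooth}
The average in Theorem~\ref{Tlocal} equals $F'(0)$, and
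$$|F(h)-F(0)-hF'(0)|\le Ch^2\ell^{-d/2}.$$
\end{Lemma}

\begin{proof}
The number $N=\#(\eta^h\cap K_\ell)$ is Poisson with mean $v+h$, and the numbers $b_k=\E[L(\eta^h\cup\xi)\mid N=k]$ do not depend on $h$. If $X$ is an independent uniform point of $K_\ell$, then
$$b_{N+1}-b_N=\E[D_XL(\eta^h\cup\xi)\mid N].$$
The distance from $X$ to $\eta^h\cup\xi$ never exceeds $C\ell$, and it exceeds $u\le\ell/4$ with probability at most $\exp(-u^d/C)$. So \eqref{addone} gives $\E(b_{N+1}-b_N)^2\le C$. Differentiating the Poisson weights, we find
$$F'(h)=\E(b_{N+1}-b_N),\qquad F''(h)=\E\Big[(b_{N+1}-b_N)\frac{N-(v+h)}{v+h}\Big].$$
By the Cauchy--Schwarz inequality, $|F''(h)|\le C(v+h)^{-1/2}\le C\ell^{-d/2}$.
\end{proof}

The second lemma is the main step. Its bound is one-sided, but it holds for both signs of $h$.

\begin{Lemma}\label{Lcavity}
For $|h|\le R^d/2$,
$$F(h)\le F(0)+\alpha h+C\big(|h|R^{-1/3}+h^2R^{-d}+R^{d-1}\big).$$
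\end{Lemma}

\begin{proof}
We first deform $\eta$ so as to transfer the expected mass $h$ from $Q_R$ to $K_\ell$, and then resample the points in $Q_R$.

Put $\|x\|=2\max_i|x_i|$ and
$$t_1=R^d-h,\qquad t_2=(\ell/4)^d-h,\qquad t_3=(\ell/2)^d.$$
Let $g$ be the increasing continuous function with
$$g(0)=0,\qquad g(t_1)=R^d,\qquad g(t_2)=(\ell/4)^d,\qquad g(t)=t\quad(t\ge t_3),$$
which is affine on $[0,t_1]$, $[t_1,t_2]$ and $[t_2,t_3]$. Define $\Phi(0)=0$ and
$$\Phi(x)=\big(g(t)/t\big)^{1/d}x,\qquad t=\|x\|^d.$$
This bi-Lipschitz homeomorphism preserves rays, is the identity outside $Q_{\ell/2}$, and satisfies $\|\Phi(x)\|^d=g(\|x\|^d)$. Its Jacobian is therefore $g'(\|x\|^d)$. Consequently $\Phi(\eta)$ is a Poisson process on $Q_\ell$ with intensity
\begin{equation}\label{intens}
1-h/R^d\ \text{ on }Q_R,\qquad1+h/v\ \text{ on }K_\ell,\qquad1\ \text{ elsewhere.}
\end{equation}

Let $u(x)=\Phi(x)-x$. On the three intervals above we have $g(t)/t=1+a+b/t$, where $(a,b)$ equals, respectively,
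$$\Big(\frac h{t_1},0\Big),\qquad(0,h),\qquad\Big(\frac{-h}{v+h},\frac{ht_3}{v+h}\Big).$$
In each case $g(t)/t\in[1/2,2]$ and $|a|+|b|/t\le C|h|/\max(t,R^d)$.

Divide $Q_{\ell/2}$ into a central cube and shells by cutting at $\|x\|=2^jt_1^{1/d}$, $j\ge0$, and at $\|x\|=t_2^{1/d}$. Divide each shell into $2d$ disjoint convex pieces on which $\|x\|$ is linear. For a piece $P$, the central cube included, let $r_P=\sup_P\|x\|$. Then $R/2\le r_P\le\ell/2$, and at most $C$ of the numbers $r_P$ lie in any dyadic interval. On $P$ the map $u$ coincides with a smooth map, whose derivatives satisfy
$$|Du|\le C|h|r_P^{-d},\qquad|D^2u|\le C|h|r_P^{-d-1}.$$

Let $T$ be an optimal tour of $\eta\cup\xi$. The closed curve $\Phi(T)$ passes through $\omega=\Phi(\eta)\cup\xi$. We have
$$|\tau+Du\,\tau|\le1+\langle\tau,Du\,\tau\rangle+\tfrac12|Du|^2.$$
Applying Corollary~\ref{Ctest} on each piece, to a suitable multiple of $Du$, we obtain
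$$\E L(\omega)\le F(0)+\frac\beta d\int\operatorname{div}u\,dx+C\sum_P\big(|h|r_P^{-1/3}+h^2r_P^{-d}\big).$$
The integral vanishes, because $u$ is Lipschitz with compact support. The sum is dominated by geometric series. Thus
\begin{equation}\label{deform}
\E L(\omega)\le F(0)+C\big(|h|R^{-1/3}+h^2R^{-d}\big).
\end{equation}

Now let $\eta'$ be an independent Poisson process of unit intensity on $Q_R$. By \eqref{intens}, the set $(\omega\setminus Q_R)\cup\eta'$ has the law of $\eta^h\cup\xi$. The intensities in \eqref{intens} lie in $[1/2,2]$, and $\E\dist(\omega,Q_R)\le C\ell e^{-R^d/2}\le C$. Lemma~\ref{Lcut}(iii) and \eqref{Ee} yield
$$F(h)\le\E L(\omega)+\E L(\eta')-\E L(\omega\cap Q_R)+CR^{d-1}.$$
By Lemma~\ref{Lrate} and scaling,
\begin{align*}
\E L(\eta')-\E L(\omega\cap Q_R)&\le\beta R^d\big(1-(1-h/R^d)^{1-1/d}\big)+CR^{d-1}\\
&\le\alpha h+C(h^2R^{-d}+R^{d-1}).
\end{align*}
Together with \eqref{deform} this proves the lemma.
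\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlocal}]
Since $\ell^{d/2}=R^d$, the two lemmas give
$$h\,(F'(0)-\alpha)\le C\big(|h|R^{-1/3}+h^2R^{-d}+R^{d-1}\big).$$
The choices $h=\pm R^{d-1/2}$ show that $|F'(0)-\alpha|\le CR^{-1/3}=C\ell^{-1/6}$.
\end{proof}

\section{Asymptotic behaviour for independent samples}
Let $X_1,X_2,\dots$ be independent with law $\mu=f\,dx+\mu_s$, where $\mu_s$ is singular. Put $\X_n=\{X_1,\dots,X_n\}$, $L_n=L(\X_n)$ and
$$\Delta_n=n^{1/d}(L_{n+1}-L_n).$$
Let $A_0=\{|x|<1\}$ and $A_k=\{2^{k-1}\le|x|<2^k\}$ for $k\ge1$. Throughout we assume Rhee's condition
\begin{equation}\label{rhee}
\sum_{k\ge0}2^k\mu(A_k)^{1-1/d}<\infty.
\end{equation}
It holds if $\E|X_1|^p<\infty$ for some $p>d/(d-1)$. It implies $\E|X_1|<\infty$ and, by H\"older's inequality, the finiteness of
$$a_\mu=\alpha\int f^{1-1/d}\,dx.$$

\begin{Theorem}\label{Tmain}
Let $d\ge2$ and assume \eqref{rhee}.
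\begin{enumerate}
\item[(i)] We have $n^{1/d}(\E L_{n+1}-\E L_n)\to a_\mu$.
\item[(ii)] More generally, let $\psi$ be a bounded Borel function on $\R^d$, and let $\theta_n:\R\to\mathbb C$ be functions with $|\theta_n|\le1$ and Lipschitz constants $o(n^{1/d})$. Then
$$\E\big[\theta_n(L_n)\psi(X_{n+1})\Delta_n\big]-\alpha\,\E\theta_n(L_n)\int\psi f^{1-1/d}\,dx\longrightarrow0.$$
\item[(iii)] If $\mu$ is uniform on $[0,1]^d$, then
$$\E L_{n+1}-\E L_n=\alpha n^{-1/d}\big(1+O(n^{-\kappa})\big),\qquad\kappa=\frac1{6(d+2)^2}.$$
\end{enumerate}
\end{Theorem}

We give the proof at the end of the section, after an example and a first consequence. The example shows that the theorem cannot be derived from the usual axioms for smooth subadditive Euclidean functionals.

\begin{Example}
Let $M_n$ be the minimal length of a matching which covers all but at most one of $n$ uniform points in the unit cube. This functional satisfies those axioms, and $\E M_n\sim\beta'n^{1-1/d}$ with $\beta'>0$, see \cite{Yukich}. But $M_{n+1}\le M_n$ whenever $n$ is even. So the analogue of (i) fails.
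\end{Example}

\begin{Corollary}
If $a_\mu>0$, then
$$\frac1{\E L_n}\,\E\sum_{i=1}^n\Big(L_n-L\big(\{X_j:j\le n,\ j\ne i\}\big)\Big)\longrightarrow\frac{d-1}d.$$
\end{Corollary}

\begin{proof}
The expected sum equals $n(\E L_n-\E L_{n-1})\sim a_\mu n^{1-1/d}$. Summation of (i) gives $\E L_n\sim\frac d{d-1}a_\mu n^{1-1/d}$.
\end{proof}

Thus, if every point is charged the saving that its removal would bring, the charges cover on average the fraction $(d-1)/d$ of the tour.

The proof of Theorem~\ref{Tmain} uses three lemmas.

\begin{Lemma}\label{Lui}
The sequence $(\Delta_n)$ is uniformly integrable. If $\mu$ has bounded support, then $\sup_n\E\Delta_n^d<\infty$.
\end{Lemma}

\begin{proof}
For a bounded Borel set $B$, let $E_n(B)$ be the event that $X_{n+1}\in B$ and $\X_n\cap B\ne\emptyset$. Around each of $X_1,\dots,X_{n+1}$ draw the open ball whose radius is half the distance to the nearest of the other $n$ points. These balls are disjoint. If $B$ contains at least two of the points, the balls centred in $B$ have radii at most $\diam B$. Comparing volumes and using exchangeability and \eqref{addone}, we get
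\begin{equation}\label{moment}
\E[\Delta_n^d;E_n(B)]\le C(\diam B)^d.
\end{equation}
This proves the second assertion.

Put $p_k=\mu(A_k)$. By \eqref{moment} and H\"older's inequality, $\E[\Delta_n;E_n(A_k)]\le C2^kp_k^{1-1/d}$. Moreover,
$$\E[\Delta_n;\,X_{n+1}\in A_k,\ \X_n\cap A_k=\emptyset]\le2n^{1/d}p_k(1-p_k)^{n-1}(2^k+\E|X_1|).$$
The right-hand side tends to $0$ for fixed $k$. Since $np_k(1-p_k)^{n-1}\le1$, it is also at most $2(2^k+\E|X_1|)p_k^{1-1/d}$. By \eqref{rhee}, the shells with large $k$ therefore contribute uniformly little to $\E\Delta_n$. For each fixed $k$, the variables $\Delta_n\mathbf 1_{A_k}(X_{n+1})$ are uniformly integrable by \eqref{moment} and the last display.
\end{proof}

The next lemma says that a functional which reacts little to the duplication of a point has slowly varying means. It has no counterpart for the matching in the example.

\begin{Lemma}\label{Ldup}
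Let $Z_1,Z_2,\dots$ be independent with law $\nu$, and put $\Z_k=\{Z_1,\dots,Z_k\}$. Let $B_0,\dots,B_J$ be a Borel partition of $\R^d$ with $\diam B_j\le\delta$ for $j\ge1$. Let $G$ be a measurable function of nonempty finite sets such that
$$|G|\le m,\qquad|G(A\cup\{y\})-G(A)|\le b\dist(y,A).$$
Then for all $k\ge1$,
$$|\E G(\Z_{k+1})-\E G(\Z_k)|\le b\delta+2m\nu(B_0)+\frac{m\sqrt{2(J+1)}}k.$$
\end{Lemma}

\begin{proof}
Put $q(x,y)=1/\nu(B_j)$ if $x$ and $y$ lie in the same cell $B_j$ of positive mass, and $q(x,y)=0$ otherwise. Then $\int q(x,y)\,\nu(dy)=1$ for $\nu$-almost all $x$, and $\E q(Z_1,Z_2)^2\le J+1$. The variables $q(Z_i,Z_j)$, $i<j$, have mean $1$ and are uncorrelated. Hence their average $U$ over $1\le i<j\le k+1$ satisfies $\E(U-1)^2\le2(J+1)/k^2$, and
$$|\E G(\Z_{k+1})-\E[UG(\Z_{k+1})]|\le m\sqrt{2(J+1)}/k.$$
By symmetry, and by integrating out $Z_{k+1}$,
$$\E[UG(\Z_{k+1})]-\E G(\Z_k)=\E\big[q(Z_1,Z_{k+1})\big(G(\Z_{k+1})-G(\Z_k)\big)\big].$$
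Where $q(Z_1,Z_{k+1})\ne0$, the last difference has modulus at most $b\delta$ if $Z_1\notin B_0$, and at most $2m$ otherwise. The assertion follows.
\end{proof}

We now look at the sample near a point $z\in\R^d$. Fix $\ell\ge1$ and $\lambda>0$, and put $m=4\sqrt d\,\ell$ and $\ell'=\lambda^{1/d}\ell$. Let
$$\Y_n=n^{1/d}(\X_n-z),\qquad\Lambda(B)=n\mu(z+n^{-1/d}B).$$
Let $\theta:\R\to\mathbb C$ satisfy $|\theta|\le1$ and have Lipschitz constant $\ep\le1$. For finite sets $A$ define
$$H(A)=\frac1{\vol K_\ell}\int_{K_\ell}\min\{D_xL(A),m\}\,dx,\qquad G(A)=\theta(L(A))\big(H(A)-\alpha\lambda^{-1/d}\big).$$
By \eqref{addone}, the truncation at $m$ has no effect if $A$ meets $Q_{2\ell}$. Finally, put
$$\pi_n=\inf_{S\ge1}\big(S^{d/2}n^{-1/(d+2)}+\mu(\R^d\setminus Q_S)\big).$$
Then $1/n\le\pi_n\to0$, and $\pi_n=O(n^{-1/(d+2)})$ if $\mu$ has bounded support.

\begin{Lemma}\label{Lbin}
If $n\ge2$, $\ell'\ge\ell_0$ and $\Lambda(Q_\ell)\le n/2$, then
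$$|\E G(\Y_n)|\le C\lambda^{-1/d}(\ell')^{-1/6}+C\ell\varrho,$$
where, with $|\cdot|$ denoting the variation of a signed measure,
$$\varrho=\Lambda(Q_\ell)\pi_n+\frac{\Lambda(Q_\ell)^2}n+|\Lambda-\lambda\vol|(Q_\ell)+e^{-\Lambda(Q_{2\ell}\setminus Q_\ell)}+\ep\ell(\ell')^d.$$
\end{Lemma}

\begin{proof}
Since $\lambda^{-1/d}\le\ell$, we have $|G|\le C\ell$. For $A\ne\emptyset$,
$$D_xL(A\cup\{y\})-D_xL(A)=D_yL(A\cup\{x\})-D_yL(A),$$
and both terms on the right lie in $[0,2\dist(y,A)]$. Hence
$$|G(A\cup\{y\})-G(A)|\le C\ell\dist(y,A).$$

Let $N$ be the number of sample points falling in $Q_\ell$ after rescaling, and put $\zeta=\Y_n\cap Q_\ell$. Let $\nu$ be the law of a rescaled point conditioned to lie outside $Q_\ell$, and let $Z_1,Z_2,\dots$ have law $\nu$ and be independent of each other and of $(N,\zeta)$. Then $\Y_n$ has the law of $\zeta\cup\Z_{n-N}$.

We first replace $\Z_{n-N}$ by $\Z_n$. For $S\ge1$ and $\delta=n^{-1/(d+2)}$, divide the cube $n^{1/d}(Q_S-z)$ into $J\le CS^dn\delta^{-d}$ cells of diameter at most $\delta$. Let $B_0$ be its complement, so that $\nu(B_0)\le2\mu(\R^d\setminus Q_S)$. Given $(N,\zeta)$, apply Lemma~\ref{Ldup} to $G(\zeta\cup\cdot\,)$ and optimize over $S$. For $k\ge n/2$, passing from $\Z_k$ to $\Z_{k+1}$ changes the conditional mean by at most $C\ell\pi_n$. As $\E N=\Lambda(Q_\ell)$ and $\Prob(N>n/2)\le2\Lambda(Q_\ell)/n$, we get
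$$|\E G(\Y_n)-\E G(\zeta\cup\Z_n)|\le C\ell\Lambda(Q_\ell)\pi_n.$$

The sets $\zeta$ and $\Z_n$ are independent. Let $\eta$ be a Poisson process of intensity $\lambda$ on $Q_\ell$, also independent of $\Z_n$. By the usual Poisson approximation, the total variation distance between $\zeta$ and $\eta$ is at most $\Lambda(Q_\ell)^2/n+|\Lambda-\lambda\vol|(Q_\ell)$. It remains to estimate $\E G(\eta\cup\Z_n)$.

The set $\Z_n$ misses $Q_{2\ell}$ with probability at most $e^{-\Lambda(Q_{2\ell}\setminus Q_\ell)}$. Condition on $\Z_n=\xi$ with $\xi\cap Q_{2\ell}\ne\emptyset$. Then $0\le L(\eta\cup\xi)-L(\xi)\le m\,\#\eta$. So replacing the factor $\theta(L(\eta\cup\xi))$ by the constant $\theta(L(\xi))$ changes the expectation by at most $C\ell\,\ep m(\ell')^d$. Finally, Theorem~\ref{Tlocal}, applied after a dilation by $\lambda^{1/d}$, gives
$$|\E H(\eta\cup\xi)-\alpha\lambda^{-1/d}|\le C\lambda^{-1/d}(\ell')^{-1/6}.$$
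Adding up the errors completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Part (i) is a special case of (ii). To prove (ii), assume $|\psi|\le1$, fix $\ell\ge1$ and let $m=4\sqrt d\,\ell$ as before. Put
$$\phi_n(x)=\E\big[\theta_n(L_n)\min\{n^{1/d}D_xL(\X_n),m\}\big].$$
Then $|\phi_n|\le m$ and
\begin{equation}\label{trunc}
\Big|\E\big[\theta_n(L_n)\psi(X_{n+1})\Delta_n\big]-\int\psi\phi_n\,d\mu\Big|\le\E(\Delta_n-m)^+.
\end{equation}

For $\mu_s$-almost every $x$, the $\mu$-mass of the ball of radius $r$ around $x$, divided by $r^d$, tends to infinity as $r\to0$. For such $x$ we have $n^{1/d}\dist(x,\X_n)\to0$ in probability, and so $\phi_n(x)\to0$. Therefore $\int\psi\phi_n\,d\mu_s\to0$.

Let $\bar\phi_n(z)$ be the average of $\phi_n$ over $z+n^{-1/d}K_\ell$. By Fubini's theorem,
\begin{equation}\label{shift}
\Big|\int\psi f(\phi_n-\bar\phi_n)\,dx\Big|\le m\sup_{y\in K_\ell}\big\|\psi f-(\psi f)(\cdot-n^{-1/d}y)\big\|_{L^1},
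\end{equation}
which tends to $0$. If $\lambda=f(z)>0$ and $\theta(y)=\theta_n(n^{-1/d}y)$, then
$$w_n(z):=\bar\phi_n(z)-\alpha f(z)^{-1/d}\,\E\theta_n(L_n)=\E G(\Y_n).$$
The Lipschitz constant $\ep$ of $\theta$ tends to $0$. By Lebesgue's differentiation theorem, $|\Lambda-\lambda\vol|(Q_{2\ell})\to0$ for almost every such $z$, and then $\limsup_n\varrho\le e^{-(\ell')^d}$. We use Lemma~\ref{Lbin} if $\ell'\ge\ell_0$, and the trivial bound $|w_n|\le m+\alpha f^{-1/d}$ otherwise. This gives
$$\limsup_{n\to\infty}|w_n(z)|\le Cf(z)^{-1/d}\min\big\{1,(\ell f(z)^{1/d})^{-1/6}\big\}.$$
The trivial bound is integrable with respect to $f\,dx$, so Fatou's lemma applies. Hence the upper limit of the modulus of the expression in (ii) is at most
$$\sup_n\E(\Delta_n-m)^++C\int_{\{f>0\}}f^{1-1/d}\min\big\{1,(\ell f^{1/d})^{-1/6}\big\}\,dx.$$
As $\ell\to\infty$, the first term tends to $0$ by Lemma~\ref{Lui} and the second by dominated convergence. This proves (ii).

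For (iii) take $\theta_n=\psi=\lambda=1$ and $\ell=n^{1/(d+2)^2}$, with $n$ large. By Lemma~\ref{Lui}, the error in \eqref{trunc} is at most $Cm^{1-d}\le C/\ell$. The error in \eqref{shift} is at most $C\ell^2n^{-1/d}\le C/\ell$. The same bound holds for the integral of $|w_n|$ over those $z\in[0,1]^d$ for which $z+n^{-1/d}Q_{2\ell}$ is not contained in $[0,1]^d$. For the remaining $z$ we have $\Lambda=\vol$ on $Q_{2\ell}$, and therefore
$$\ell\varrho\le C\ell^{d+1}n^{-1/(d+2)}+\ell^{2d+1}/n+\ell e^{-\ell^d}\le C/\ell.$$
By Lemma~\ref{Lbin}, $|\E\Delta_n-\alpha|\le C\ell^{-1/6}=Cn^{-\kappa}$.
\end{proof}

\noindent{\bf Remark.}
The theorem concerns means. We do not prove that $\Delta_n$ converges in distribution, or that the change of the tour caused by a new point is local. The argument never compares the optimal tours of two different samples edge by edge.

\section{Applications to fluctuations and to Steiner trees}
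In the first part of this section $\mu$ has bounded support. By the Efron--Stein inequality and Lemma~\ref{Lui},
$$\Var L_n\le n\,\E(L_n-L_{n-1})^2=O(\sigma_n^2),\qquad\sigma_n=n^{1/2-1/d}.$$
Summing Theorem~\ref{Tmain}(i) and using this bound, we obtain the following local form of \eqref{bhh}.

\begin{Corollary}
Let $1\le h_n=o(n)$ be integers. The mean of
$$\frac{L_{n+h_n}-L_n}{h_n\,n^{-1/d}}$$
tends to $a_\mu$. If $h_n/\sqrt n\to\infty$, the quotient itself tends to $a_\mu$ in $L^2$.
\end{Corollary}

At the critical scale $h_n\asymp\sqrt n$, part (ii) of Theorem~\ref{Tmain} gives an exact de-Poissonization formula. Let $N_n$ be a Poisson variable with mean $n$, independent of the points, and put
$$V_n=\frac{L_n-\E L_n}{\sigma_n},\qquad W_n=\frac{L_{N_n}-\E L_n}{\sigma_n}.$$

\begin{Theorem}\label{Tdepo}
For every $t\in\R$,
$$\E e^{itW_n}-e^{-a_\mu^2t^2/2}\,\E e^{itV_n}\longrightarrow0.$$
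Consequently, along any subsequence, $W_n$ converges in distribution if and only if $V_n$ does. The limit law of $W_n$ is then the convolution of that of $V_n$ with $N(0,a_\mu^2)$. One of the two limits is normal (possibly degenerate) if and only if the other is.
\end{Theorem}

\begin{proof}
Fix $t$ and $B>0$, and put $\theta^{(n)}(y)=\exp(it(y-\E L_n)/\sigma_n)$ and $c_{n,k}=\E\theta^{(n)}(L_k)$. Let $|k-n|\le B\sqrt n$. Since $\sup_k\E\Delta_k^2<\infty$, Taylor's formula gives
$$c_{n,k+1}-c_{n,k}=\frac{it}{\sqrt n}\Big(\frac nk\Big)^{1/d}\,\E\big[\theta^{(n)}(L_k)\Delta_k\big]+O(1/n).$$
For large $n$, the Lipschitz constant of $\theta^{(n)}$ is at most $2|t|k^{1/d-1/2}$. Theorem~\ref{Tmain}(ii) holds for every sequence of weights obeying such a bound, and therefore uniformly over these weights. Thus, uniformly in $k$ in the given range,
$$c_{n,k+1}=e^{ia_\mu t/\sqrt n}\,c_{n,k}+o(n^{-1/2}).$$
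Iterating, we get $c_{n,k}=e^{ia_\mu t(k-n)/\sqrt n}\,c_{n,n}+o(1)$ uniformly in that range. Now put $k=N_n$, use the central limit theorem for $N_n$, and let $B\to\infty$. The remaining assertions follow from L\'evy's continuity theorem.
\end{proof}

Theorem~\ref{Tdepo} does not prove a central limit theorem for tours, which to our knowledge is open for $d\ge3$. It shows that in every dimension the problem is the same for Poisson samples and for samples of fixed size.

Finally, let $L(A)$ denote instead the length of a Steiner minimal tree of $A$. This is a shortest connected set containing $A$. It is a finite tree with straight edges in which every vertex outside $A$ has degree at least three. The limit \eqref{poibhh} exists for this functional too, with its own constant $\beta$, see \cite{Steele81,Yukich}.

\begin{Theorem}
Theorems~\ref{Tlocal}, \ref{Tmain} and~\ref{Tdepo} hold for Steiner minimal trees.
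\end{Theorem}

\begin{proof}
The bounds \eqref{addone} and the estimate for points in a cube remain valid. The image of a connected set under $G$ or $\Phi$ is connected. In Lemma~\ref{Lcut}, each component of the inner or outer part of the tree reaches $S$, so that adding a tour of $S$ makes that part connected. Hence this lemma holds as well. Apart from these facts, the only property of tours that we have used is Lemma~\ref{Ledges}. We now verify it for a Steiner minimal tree $T$.

We may assume $U=\overline{Q_1}$. Put $n_0=\#(A\cap Q_3)$ and $y(r)=\len(T\cap Q_r)$, and let $M(r)$ be the number of edges meeting $\partial Q_r$. The function $\|x\|=2\max_i|x_i|$ is $2$-Lipschitz and piecewise linear along each edge. Hence $M(r)\le2y'(r)$ for all but finitely many $r$. By Lemma~\ref{Lcut}(ii), there is a constant $C_1$ depending only on $d$ such that
$$y(r)\le C_1(1+n_0)+C_1y'(r)^{1-1/d}\qquad\text{for almost all }r\in(1,3).$$
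If $y(2)>2C_1(1+n_0)$, then $y'\ge(y/(2C_1))^{d/(d-1)}$ almost everywhere on $(2,3)$. The positive decreasing function $y^{-1/(d-1)}$ then has derivative at most $-1/C$ almost everywhere on this interval, which forces $y(2)\le C$. So $y(2)\le C(1+n_0)$ in either case.

Choose $r\in(1,2)$ with $M(r)\le2y(2)$ such that no vertex lies on $\partial Q_r$. The part of $T$ in $\overline{Q_r}$ is a forest with at most $n_0+2M(r)$ vertices of degree at most two. It therefore has at most $2(n_0+2M(r))\le C(1+n_0)$ edges. This bounds the number of edges of $T$ meeting $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexander}
K.~S. Alexander, Rates of convergence of means for distance-minimizing subadditive Euclidean functionals, \emph{Ann. Appl. Probab.} 4 (1994), 902--922.

\bibitem{BD}
Y.~Bakhtin and D.~Dow, Differentiability of limit shapes in continuous first passage percolation models, arXiv:2406.09652.

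\bibitem{BHH}
J.~Beardwood, J.~H. Halton and J.~M. Hammersley, The shortest path through many points, \emph{Proc. Cambridge Philos. Soc.} 55 (1959), 299--327.

\bibitem{Kesten}
H.~Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} 4 (1963), 960--969.

\bibitem{KL}
H.~Kesten and S.~Lee, The central limit theorem for weighted minimal spanning trees on random points, \emph{Ann. Appl. Probab.} 6 (1996), 495--527.

\bibitem{KooLee}
Y.~Koo and S.~Lee, Rates of convergence of means of Euclidean functionals, \emph{J. Theoret. Probab.} 20 (2007), 821--841.

\bibitem{PY}
M.~D. Penrose and J.~E. Yukich, Central limit theorems for some graphs in computational geometry, \emph{Ann. Appl. Probab.} 11 (2001), 1005--1041.

\bibitem{RY}
C.~Redmond and J.~E. Yukich, Limit theorems and rates of convergence for Euclidean functionals, \emph{Ann. Appl. Probab.} 4 (1994), 1057--1073.

\bibitem{Rhee93}
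W.~T. Rhee, On the stochastic Euclidean travelling salesperson problem for distributions with unbounded support, \emph{Math. Oper. Res.} 18 (1993), 292--299.

\bibitem{Rhee94}
W.~T. Rhee, Boundary effects in the traveling salesperson problem, \emph{Oper. Res. Lett.} 16 (1994), 19--25.

\bibitem{Steele81}
J.~M. Steele, Subadditive Euclidean functionals and nonlinear growth in geometric probability, \emph{Ann. Probab.} 9 (1981), 365--376.

\bibitem{Steele97}
J.~M. Steele, \emph{Probability Theory and Combinatorial Optimization}, SIAM, Philadelphia, 1997.

\bibitem{Su}
Z.-Y. Su, How to improve on the Efron--Stein inequality, arXiv:2611.31241.

\bibitem{Yukich}
J.~E. Yukich, \emph{Probability Theory of Classical Euclidean Optimization Problems}, Lecture Notes in Math. 1675, Springer, Berlin, 1998.

\end{thebibliography}
\end{document}
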